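\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathcal{N}_k}

\title{A short proof of the Shi--Wei theorem on cliques of given orders\\ in graphs with a forbidden clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi and Wei determined the largest number of $k$-cliques per vertex in a $K_t$-minor free graph, up to $o_t(1)$ in the exponent, whenever $t-k\gg\log t$. We give a short proof of their theorem. It consists of a greedy packing of dominating stars and an induction on the number of vertices plus the clique number. The only results quoted without proof are Zykov's theorem and the Kostochka--Thomason bound. A further argument, given in an appendix, relaxes the hypothesis to $t-k\to\infty$, which is best possible.
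\end{abstract}

\section{Introduction}

A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices. We write $\N(H)$ for the number of $k$-cliques of a graph $H$, $\omega(H)$ for its clique number, and $|H|$ for its number of vertices. The \emph{Tur\'an graph} $T(m,\omega)$ is the complete $\omega$-partite graph on $m$ vertices with parts as equal as possible.

Tur\'an's theorem bounds the number of edges of a graph with given clique number. Zykov extended it to cliques of every order, in an early example of the generalized Tur\'an problems later studied by Alon and Shikhelman \cite{AS}.

\begin{thm}[Zykov \cite{Zy}]\label{thm:zykov}
If $|H|\le m$ and $\omega(H)\le\omega\le m$, then $\N(H)\le \N(T(m,\omega))$ for every $k$.
\end{thm}

A graph has a \emph{$K_t$-minor} if it contains $t$ disjoint nonempty vertex sets, called \emph{branch sets}, such that each induces a connected subgraph and every two are joined by an edge. Graphs without such a minor are sparse.

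\begin{thm}[Kostochka \cite{Ko}, Thomason \cite{Th}]\label{thm:KT}
There is an absolute constant $c\ge1$ such that, for $t\ge 2$, every nonempty $K_t$-minor free graph has a vertex of degree at most $d:=\lceil ct\sqrt{\log_2 t}\,\rceil$.
\end{thm}

Hence a $K_t$-minor free graph on $n$ vertices has only $O_t(n)$ cliques. This fact was used by Norine, Seymour, Thomas and Wollan \cite{NSTW} to count the graphs in a minor-closed family, and by Reed and Wood \cite{RW} to find separators quickly. The dependence on $t$ was improved by Fomin, Oum and Thilikos \cite{FOT} and by Lee and Oum \cite{LO}. Fox and Wei \cite{FW} then obtained the bound $3^{2t/3+o(t)}n$, which has the correct exponential constant. The corresponding problem for cliques of a single order is the following.

\begin{ques}[Wood \cite{Wo}, Fox and Wei \cite{FW}]\label{ques}
Given $k<t$, how large can $\N(G)$ be for a $K_t$-minor free graph $G$ on $n$ vertices?
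\end{ques}

Wood \cite{Wo} found the exact answer for $t\le 9$ and for $k=t-1$. Shi and Wei \cite{SW} answered the question asymptotically unless $k$ is very close to $t$. The purpose of this paper is to give a much shorter proof of their result.

\subsection{Our Results}

Throughout, $t$ is large, $1\le k<t$, and $k$ may depend on $t$. We write $f\gg g$ if $f/g\to\infty$ as $t\to\infty$. No error term depends on $n$ or on the graph.

\begin{definition}
Among the graphs $T(2t-\omega-1,\omega)$ with $k\le\omega\le t-1$, let $T^*_t(k)$ be one with the most $k$-cliques, and put $C^*_t(k)=\N(T^*_t(k))$.
\end{definition}

\begin{thm}[Shi and Wei \cite{SW}]\label{thm:main}
Suppose $t-k\gg\log_2 t$. Every $K_t$-minor free graph $G$ on $n$ vertices satisfies
\[
\N(G)\le n\cdot\left(\frac{C^*_t(k)}{|T^*_t(k)|}\right)^{1+o_t(1)}.
\]
For every $n\ge 2t$, the bound is attained up to $o_t(1)$ in the exponent.
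\end{thm}

Our proof gives the exponent $1+O\big(\sqrt{(\log t)/(t-k)}+(\log\log t)/\log t\big)$. With one more lemma, the method also finds the exact range in which the statement is true.

\begin{thm}\label{thm:ext}
The conclusions of Theorem \ref{thm:main} hold whenever $t-k\to\infty$. The upper bound fails for every fixed value of $t-k$.
\end{thm}

\paragraph{Proof Idea}
If $|H|+\omega(H)\le 2t-1$, then Zykov's theorem gives $\N(H)\le C_t^*(k)$. We induct on the amount by which this inequality fails, which we call the \emph{surplus}. A clique avoids either a given vertex $v$ or all non-neighbors of $v$, so the induction is efficient when some vertex has many non-neighbors. Such a vertex exists, since otherwise a largest clique could be extended to a $K_t$-minor by small dominating stars. Stars with one leaf show that some vertex misses at least about the square root of the surplus. Stars with $O(\log t)$ leaves show that it misses a constant fraction of the surplus, once the surplus exceeds $4(t-k)\log_2 t$.

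Several ingredients come from earlier work. Branching at a vertex of minimum degree is the peeling process of \cite{KW,LO,FW,SW}. Fox and Wei \cite[Lemmas 2.1 and 2.2]{FW} extended a largest clique by dominating edges, and counted cliques by induction on $|H|+\omega(H)$. The one-leaf case of our Key Lemma 1 is a variant of their Lemma 2.1. An excess that shrinks geometrically under peeling appears for forbidden immersions in \cite{FW2,HZ}. Building clique minors from connected dominating sets goes back to Duchet and Meyniel \cite{DM}; see also \cite{KPT}. The observation that a $k$-clique leaves room for fewer than $t-k$ further branch sets is central in \cite{SW}.

The saving over \cite{SW} comes from two changes. First, Shi and Wei assemble their extra branch sets from the layers discarded during peeling, and must then count the possible histories of the process. We find the branch sets inside the current graph, so no history is needed. Second, $k$ and $t$ stay fixed in our induction. We therefore need no structural information about $T^*_t(k)$, and no comparison between the values $C^*_t(k)$ for different parameters.

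\subsection{Organization of the paper}

Section \ref{sec:peel} contains the two key lemmas, and Section \ref{sec:count} deduces Theorem \ref{thm:main} from them. Theorem \ref{thm:ext} is proved in Appendix \ref{app}, which is not needed for the main theorem.

\section{Analysis of the Peeling Step}\label{sec:peel}

From now on we abbreviate
\[
\lambda=t-k,\qquad C=C^*_t(k),\qquad R=C^*_t(k)/|T^*_t(k)|.
\]
A \emph{non-neighbor} of $v$ is a vertex other than $v$ that is not adjacent to $v$. The \emph{missing degree} of $v$ is its number of non-neighbors.

\subsection{Description of the Peeling Step}

Let $v$ be a vertex of $H$, and let $D$ be its set of non-neighbors. No clique contains both $v$ and a vertex of $D$, so
\begin{equation}\label{eq:peel}
\N(H)\le \N(H-v)+\N(H-D).
\end{equation}

\begin{definition}
The \emph{surplus} of a graph $H$ is $\sigma(H)=|H|+\omega(H)-(2t-1)$.
\end{definition}

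Deleting $j$ vertices lowers the surplus by at least $j$. We stop peeling when the surplus is no longer positive.

\begin{claim}\label{claim:base}
If $\sigma(H)\le0$, then $\N(H)\le C$.
\end{claim}

\begin{proof}
We may assume that $\omega=\omega(H)\ge k$. Since $\omega\le |H|\le 2t-\omega-1$, we also have $\omega\le t-1$. By Theorem \ref{thm:zykov}, $\N(H)\le\N(T(2t-\omega-1,\omega))\le C$.
\end{proof}

The first key lemma supplies a vertex for which the set $D$ in \eqref{eq:peel} is large. The second solves the resulting recurrence.

\begin{lem}[Key Lemma 1]\label{lem:key1}
Let $H$ be a $K_t$-minor free graph that contains a $k$-clique and has maximum missing degree $\Delta$. For every integer $q\ge1$,
\[
\sigma(H)\le (q-1)\lambda+\Delta+\Delta^{1+1/q}.
\]
\end{lem}

\begin{lem}[Key Lemma 2]\label{lem:key2}
Put $s_0=4\lambda\log_2t$ and $r(s)=3\sqrt{\min(s,s_0)}+6\ln(s+1)$. Let $s\ge0$ be an integer, and let $H$ be a $K_t$-minor free graph with $|H|\le t^2$ and $\sigma(H)\le s$. Then
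\[
\N(H)\le C\cdot(s+1)^{r(s)}.
\]
\end{lem}

\subsection{Proof of Key Lemma 1 (Lemma \ref{lem:key1})}

\begin{proof}
Call $S\subseteq V(H)$ a \emph{dominating star} if it consists of a vertex and at most $q$ of its neighbors, and every vertex of $H$ outside $S$ has a neighbor in $S$. Fix a clique $K$ of order $\omega=\omega(H)$, and take a maximal family of disjoint dominating stars avoiding $K$. These stars and the single vertices of $K$ are the branch sets of a clique minor, so there are at most $t-1-\omega\le\lambda$ stars. The set $U$ of vertices outside $K$ and the stars therefore satisfies
\[
|U|\ge |H|-\omega-(q+1)(t-1-\omega)=\sigma(H)+1-(q-1)(t-1-\omega)\ge \sigma(H)+1-(q-1)\lambda.
\]

Suppose the lemma fails, so that $|U|>1+\Delta+\Delta^{1+1/q}$. Pick $v\in U$, and let $W$ be its set of neighbors in $U$. Then $|W|>\Delta^{1+1/q}$. Choose $q$ vertices of $W$ independently and uniformly at random. A given non-neighbor of $v$ in $H$ is adjacent to none of them with probability at most $(\Delta/|W|)^q$. There are at most $\Delta$ such non-neighbors, and $\Delta(\Delta/|W|)^q<1$. So for some choice, the chosen vertices and $v$ form a dominating star inside $U$. This contradicts the maximality of the family.
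\end{proof}

\subsection{Proof of Key Lemma 2 (Lemma \ref{lem:key2})}

\begin{proof}
We use induction on $s$. The case $s=0$ is Claim \ref{claim:base}, so let $s\ge1$. Since $r$ is nonnegative and increasing, we may assume that $\sigma(H)=s$. We may also assume that $H$ has a $k$-clique. Let $v$ be a vertex of maximum missing degree $\Delta$, and put $g=\min(\Delta,s)$. Lemma \ref{lem:key1} with $q=1$ gives $s\le\Delta+\Delta^2\le2\Delta^2$. Thus $g\ge\sqrt{s/2}$, and in particular $g\ge1$. We claim that
\begin{equation}\label{eq:drop}
r(s)-r(s-g)\ge1.
\end{equation}
If $s\le s_0$, then
\[
r(s)-r(s-g)\ge 3\big(\sqrt s-\sqrt{s-g}\,\big)\ge\frac{3g}{2\sqrt s}\ge\frac{3}{2\sqrt2}>1.
\]
If $s>s_0$, apply Lemma \ref{lem:key1} with $q=\lceil2\log_2t\rceil$. As $\Delta\le t^2\le 2^q$, it gives $s\le s_0/2+3\Delta$, and so $s<6\Delta$. Hence $6g\ge s+1$ and
\[
r(s)-r(s-g)\ge6\ln\frac{s+1}{s+1-g}\ge\frac{6g}{s+1}\ge1.
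\]
This proves \eqref{eq:drop}. The two graphs on the right of \eqref{eq:peel} have surplus at most $s-1$ and $s-g$, respectively. By induction and \eqref{eq:drop},
\[
\frac{\N(H)}{C}\le s^{r(s-1)}+(s-g+1)^{r(s-g)}\le s^{r(s)}+s^{r(s)-1}=(s+1)s^{r(s)-1}\le(s+1)^{r(s)}.\qedhere
\]
\end{proof}

\section{Asymptotic number of $k$-cliques}\label{sec:count}

Let $G$ be a $K_t$-minor free graph on $n$ vertices. Applying Theorem \ref{thm:KT} repeatedly, order $V(G)$ so that each vertex has at most $d$ later neighbors. Let $G_v$ be the subgraph induced by $v$ and its later neighbors. Then $|G_v|\le d+1\le t^2$, and every clique with first vertex $v$ lies in $G_v$.

We need only a crude lower bound on $R$. The graph $T(t,t-1)$ contains $K_{t-1}$, and $|T^*_t(k)|\le2(t-1)$. Therefore
\begin{equation}\label{eq:R}
R\ge\frac1{2(t-1)}\binom{t-1}{k}=\frac1{2k}\binom{t-2}{k-1},\qquad\text{and in particular}\qquad R\ge\frac1{2t^2}\binom tk .
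\end{equation}

\subsection{Large $k$ and $k$ in the middle range}

One estimate covers both ranges.

\begin{thm}\label{thm:bound}
For large $t$ and every $k<t$, we have $\N(G)\le n\cdot C\cdot t^{12\sqrt{\lambda\log_2t}+24\ln t}$.
\end{thm}

\begin{proof}
Since $\omega(G_v)\le t-1$, we have $\sigma(G_v)\le |G_v|-t<t^2$. Apply Lemma \ref{lem:key2} to each $G_v$ with $s=t^2-1$, for which $r(s)\le6\sqrt{\lambda\log_2t}+12\ln t$, and sum over $v$.
\end{proof}

\begin{cor}\label{cor:large}
If $k>t^{2/3}$ and $\lambda\gg\log_2t$, then $R\to\infty$ and $\N(G)\le nR^{1+o_t(1)}$.
\end{cor}

\begin{proof}
As $C\le2tR$, Theorem \ref{thm:bound} gives $\N(G)\le nR\cdot2^E$ with $E=O(\sqrt\lambda\,\log^{3/2}t)$. If $\lambda\le t^{2/3}$, then $\binom tk\ge(t/\lambda)^\lambda\ge t^{\lambda/3}$, and \eqref{eq:R} yields
\begin{equation}\label{eq:logR}
\log_2R\ge(\lambda/3-3)\log_2t.
\end{equation}
Thus $E/\log_2R=O(\sqrt{(\log t)/\lambda})=o_t(1)$. If $\lambda>t^{2/3}$, then $\binom tk\ge2^{\min(k,\lambda)}\ge2^{t^{2/3}}$, and \eqref{eq:R} yields $E/\log_2R=O(t^{-1/6}\log^{3/2}t)=o_t(1)$. In both cases $R\to\infty$.
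\end{proof}

\subsection{Proof of the Main Theorem \ref{thm:main}}

It remains to treat small $k$ and the lower bound. For both we use the same standard arguments as \cite{SW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k=1$, then $R=1$ and $\N(G)=n$, so assume $k\ge2$. For $k>t^{2/3}$, the upper bound is Corollary \ref{cor:large}. For $2\le k\le t^{2/3}$, put $b=\frac{t-2}{4(k-1)}\ge t^{1/3}/5$. Since $2k\le4^{k-1}$, inequality \eqref{eq:R} gives $R\ge b^{k-1}$, so again $R\to\infty$. Counting cliques by their first vertex, and using $4ed/(t-2)=O(\sqrt{\log t})=b^{o_t(1)}$, we get
\[
\frac{\N(G)}n\le\binom d{k-1}\le\left(\frac{ed}{k-1}\right)^{k-1}=\left(\frac{4ed}{t-2}\cdot b\right)^{k-1}\le R^{1+o_t(1)}.
\]

For the lower bound, note that the one-vertex branch sets of a clique minor form a clique. A $K_t$-minor in a graph with clique number $\omega$ therefore uses at least $2t-\omega$ vertices, so $T^*_t(k)$ has no $K_t$-minor. For $n\ge2t$, take $\lfloor n/|T^*_t(k)|\rfloor\ge n/(2|T^*_t(k)|)$ disjoint copies of $T^*_t(k)$, and add isolated vertices to reach $n$ vertices. This graph is $K_t$-minor free and has at least $nR/2=nR^{1-o_t(1)}$ cliques of order $k$.
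\end{proof}

\section{Concluding Remarks}

The induction above loses a superpolynomial factor in $t$, so it does not reach Wood's conjectured exact answer to Question \ref{ques} for large $k$ \cite[Conjecture 20]{Wo}. For fixed $t-k$, inequality \eqref{eq:better} below shows that a polynomial factor is enough. This suggests an intermediate problem.

\begin{ques}
Is there an absolute constant $A$ such that $\N(G)\le n\cdot t^A\cdot C^*_t(k)$ whenever $t/2\le k<t$ and $G$ is a $K_t$-minor free graph on $n$ vertices?
\end{ques}

\appendix
\section{Proof of Theorem \ref{thm:ext}}\label{app}

We remove the factor $t^{24\ln t}$ from Theorem \ref{thm:bound} by passing to a small subgraph before peeling. The choice of subgraph is modeled on Mader's method for finding highly connected subgraphs \cite{Ma}, and the step that makes a dominating set connected is due to Duchet and Meyniel \cite{DM}.

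\begin{lem}\label{lem:core}
Every $K_t$-minor free graph $F$ with $|F|\le t^2$ and $\N(F)>0$ has an induced subgraph $H$ with $\N(F)\le t^6\N(H)$ and $|H|\le k+(108\lambda\ln t)^3$.
\end{lem}

\begin{proof}
Among the induced subgraphs of $F$ with at least $k$ vertices, choose $H$ to maximize $\N(H)/(|H|-k+1)^3$. Comparing $H$ with $F$ gives $\N(F)\le t^6\N(H)$. Put $x=|H|-k+1$, and suppose for a contradiction that $x>(108\lambda\ln t)^3$. Let $w=x^{2/3}/2$, so that $w\le x/3$.

We first show that $H-Z$ is connected whenever $|Z|\le k-1+w$. Otherwise, split $V(H)\setminus Z$ into sets $A$ and $B$ with no edges between them and $1\le a=|A|\le|B|$. Every clique lies in $H-A$ or in $H-B$. In particular the larger graph $H-A$ has at least $k$ vertices, so $a<x$. With $u=\max(x-|B|,0)$, the choice of $H$ gives $x^3\le(x-a)^3+u^3$, and hence
\begin{equation}\label{eq:sep}
ax^2\le u^3.
\end{equation}
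On the other hand, $u\le a+w$ and $u\le x-a$, so $u\le(x+w)/2\le2x/3$. If $a<w$, then $u^3<(2w)^3=x^2$. If $a\ge w$, then $u^3\le2a(2x/3)^2<ax^2$. Both contradict \eqref{eq:sep}.

It follows that every vertex of $H$ has degree greater than $k-1+w$. Indeed, otherwise deleting its neighborhood would leave it isolated in a graph with at least $x-w\ge2$ vertices.

Now let $k\le|Z|\le k-1+w/2$, and put $U=V(H)\setminus Z$ and $p=\lceil8x^{1/3}\ln t\rceil$. Then $H[U]$ is connected, $|U|\le x$, and every vertex of $H$ has more than $w/2$ neighbors in $U$. Choose $p$ vertices of $U$ independently and uniformly at random. A given vertex of $H$ is adjacent to none of them with probability less than $e^{-pw/(2x)}\le t^{-2}$. So some $S\subseteq U$ with $|S|\le p$ contains a neighbor of every vertex of $H$.

If $H[S]$ is disconnected, label each vertex of $U$ by a component of $H[S]$ in which it has a neighbor. Vertices of $S$ receive their own components, so some edge of the connected graph $H[U]$ has ends with different labels. Adding these ends to $S$ reduces the number of components. By repeating this, we obtain a connected dominating set of $H$ that avoids $Z$ and has at most $3p$ vertices.

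Finally, $3p\lambda\le27\lambda x^{1/3}\ln t\le w/2$. We may therefore start with $Z$ equal to a $k$-clique and find $\lambda$ such sets in turn, adding each one to $Z$. Together with the clique they form a $K_t$-minor, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Apply Lemma \ref{lem:core} to each graph $G_v$ of Section \ref{sec:count} that contains a $k$-clique. The resulting subgraph $H$ has $\sigma(H)\le|H|-t\le(27s_0)^3$. Lemma \ref{lem:key2} with $s=\lfloor(27s_0)^3\rfloor$ then gives, for every $k<t$,
\begin{equation}\label{eq:better}
\N(G)\le n\cdot t^6\cdot C\cdot2^{O(\sqrt{s_0}\log s_0)},\qquad\text{where } s_0=4\lambda\log_2t.
\end{equation}
Suppose $\lambda\to\infty$. By Theorem \ref{thm:main}, we may assume $\lambda\le t^{2/3}$. Then \eqref{eq:better} gives $\N(G)\le nR\cdot2^{o(\lambda\log t)}$, which is $nR^{1+o_t(1)}$ by \eqref{eq:logR}. Since $R\to\infty$, the lower bound holds as before.

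Now fix $\lambda$ and let $t$ be large. Every part of $T^*_t(k)$ has at most two vertices, and fewer than $2\lambda$ parts have two. Thus $\binom{t-1}k\le C\le4^\lambda\binom{t-1}k$, and $R=\Theta(t^{\lambda-2})$. For $n\ge2t$, join $K_{t-2}$ completely to an independent set of $n-t+2$ vertices, as in \cite{Wo}. This graph has no $K_t$-minor, since two branch sets would have to lie in the independent set. It has at least $(n-t+2)\binom{t-2}{k-1}=\Omega(nt^{\lambda-1})$ cliques of order $k$, which exceeds $nR^{1+o_t(1)}$.
\end{proof}

\end{document}
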